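\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\f{\frac}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\I{\mathcal{I}}

\begin{document}
\title{Separation of variables\\ for generalized Zernike systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

{\bf Abstract:} We separate the variables of the Hamiltonians $H=|p|^2+F(q\cdot p)$, for a polynomial $F$ of any degree $N$ and in any dimension $n$, and we construct the associated Haantjes algebras. This solves two problems posed by Kub\r{u} and Latini. The separation is explicit, algebraic and adapted to a polynomial integral $J$ of order $N$. We then ask when $H$ itself can generate the Haantjes chain. In the plane, the pair $(H,J)$ has an algebraic separation with this property if and only if $N\le 3$. For $N=3$ it is given by momentum-dependent elliptic coordinates, which exist in every dimension. For $N\ge4$ the obstruction comes from the bound on the rank of a planar $4$-web.

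\section{Introduction}
The \emph{generalized Zernike system} of order $N$ in dimension $n\ge 2$ is defined by the Hamiltonian
\begin{equation}\label{H}
H=|p|^2+F(q\cdot p),\qquad F(z)=\sum_{j=1}^N\gamma_jz^j,\quad \gamma_N\ne0 .
\end{equation}
The case $n=N=2$ is the classical counterpart of the equation introduced by Zernike \cite{Z} in optics. Its superintegrability and separability were studied in \cite{PWY,F}. Blasco, Guti\'errez-Sagredo and Herranz \cite{BGH} proved that the planar system is superintegrable for every $N$, the additional integrals having degree $N$ in the momenta. Gonera, Gonera and Kosi\'nski \cite{GGK} gave a short proof and indicated the extension to higher dimensions.

The coefficients $\gamma_j$ are allowed to be complex, so we work with holomorphic functions near a generic point of $\C^{2n}$. We write $|p|^2=p\cdot p$ and $\Omega=\sum dp_i\wedge dq_i$. For real coefficients our separation coordinates are real on suitable open sets. We use the following standard notion (see \cite{S2}).

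\begin{definition}\label{defsep}
Darboux coordinates $(x_i,y_i)$, with $\Omega=\sum dy_i\wedge dx_i$, \emph{separate} the functions $H_1=H,H_2,\dots,H_n$ if there are relations
\begin{equation}\label{seprel}
\Phi_i(x_i,y_i;H_1,\dots,H_n)=0,\qquad i=1,\dots,n,
\end{equation}
with $\p\Phi_i/\p y_i\ne0$ and $\det(\p\Phi_i/\p H_j)\ne0$.
\end{definition}

Such relations solve the Hamilton--Jacobi equation by quadratures. Every integrable system has them locally, in coordinates of action-angle type, so the problem is to find explicit ones. Two further properties will be relevant.

\begin{definition}\label{defalg}
A separation is \emph{algebraic} if, for each $i$, some function of $x_i,y_i,H_1,\dots,H_n$ is an algebraic function of $(q,p)$ and is not constant on the generic common level set of the $H_j$. It is \emph{proper} if $H$ depends on each of the pairs $(x_i,y_i)$.
\end{definition}

In the approach of Tempesta and Tondo \cite{TT}, a separation is encoded in an algebra of commuting operators $K_j$ with vanishing Haantjes torsion, together with a chain $K_j^Tdh=dH_j$. The separation is proper exactly when the generator $h$ can be taken to be $H$.

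Kub\r{u} and Latini \cite{KL} applied this approach to the Zernike system. They showed that for $N\ge3$ their construction cannot be carried out by extended point transformations, and they posed the following problems.
\begin{itemize}
\item[(A)] Establish a separation for $N\ge3$, by means of momentum-dependent canonical transformations. The relevant integrals have degree $N$, so St\"ackel--Benenti theory does not apply.
\item[(B)] Construct Haantjes algebras and separation coordinates in dimension $n$.
\end{itemize}

Our purpose is to solve both problems and to describe how the answer depends on $N$. For all $N$ and $n$ we obtain an algebraic separation of a complete family of polynomial integrals, one of which is an integral $J$ of order $N$ (Theorem \ref{thmall}). This separation is not proper. We also obtain proper separations for all $N$ and $n$, one for each separable coordinate system of Euclidean space (Theorem \ref{thmfree}). Their coordinates involve logarithms, and they are adapted to other integrals.

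It is natural to look for a separation of $(H,J)$ which is both algebraic and proper, as in the case $N=2$. One exists for $N=3$ in every dimension (Theorem \ref{thmcubic}). In the plane its coordinates $x_1,x_2$ are the roots of
\begin{equation}\label{ellintro}
1+\f{\gamma_3q_1^3p_1}{z}-\f{\gamma_2q_2^2+\gamma_3q_2^3p_2}{z-1}=0 .
\end{equation}
Beyond this order there is none.

\begin{theorem}\label{thmmain}
For $n=2$, the pair $(H,J)$ admits a proper algebraic separation if and only if $N\le3$.
\end{theorem}

The non-existence statement is proved for a general algebraic integral in place of $J$ (Theorem \ref{thmnogo}). We prove it only in the plane.

The paper is structured in the following way. In Section 2 we recall the passage from separation relations to Haantjes algebras and we write down the polynomial integrals. Section 3 contains the separation for arbitrary $N$ and $n$. In Section 4 we map the system to free motion. Section 5 treats the cubic case, and Section 6 the obstruction for $N\ge4$. In Section 7 we make the planar cases $N\le3$ explicit and complete the proof of Theorem \ref{thmmain}.

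\section{Haantjes algebras and polynomial integrals}
Let $\Pi_i=\p_{x_i}\otimes dx_i+\p_{y_i}\otimes dy_i$, and let $\mathcal H$ be the algebra of operators $\sum\mu_i\Pi_i$, where the $\mu_i$ are arbitrary functions. These operators commute and are symmetric with respect to $\Omega$. Their Haantjes torsion vanishes because they are diagonal in a coordinate system. Thus $\mathcal H$ is a Haantjes algebra, and $(x_i,y_i)$ are Darboux--Haantjes coordinates for it. The next lemma is known \cite{TT}.

\begin{lemma}\label{lemH}
Functions $H_1,\dots,H_n$ satisfying \eqref{seprel} are independent and in involution. Let $h$ be a function of them which depends on every pair $(x_i,y_i)$, for instance a generic linear combination. Then
\begin{equation}\label{K}
K_j=\sum_{i=1}^n\f{\p H_j/\p y_i}{\p h/\p y_i}\,\Pi_i,\qquad j=1,\dots,n,
\end{equation}
is a basis of $\mathcal H$, and $K_j^Tdh=dH_j$.
\end{lemma}

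\begin{proof}
Set $\theta_i=\p_{x_i}\Phi_i\,dx_i+\p_{y_i}\Phi_i\,dy_i$. Differentiating \eqref{seprel} gives $dH_j=\sum_iM_{ji}\theta_i$, where $M$ is invertible. The $\theta_i$ are independent and pairwise orthogonal for the Poisson tensor, which proves the first claim. We have $dh=\sum_im_i\theta_i$ with all $m_i\ne0$. The coefficients in \eqref{K} are $M_{ji}/m_i$, and the other claims follow.
\end{proof}

Throughout the paper we use the notation
$$D=q\cdot p,\qquad \rho=|p|^2,\qquad L_{ij}=q_ip_j-q_jp_i,\qquad w=D^2-|q|^2\rho=-\sum_{i<j}L_{ij}^2 .$$
Dividing $F(z)$ by $z^2-w$ defines polynomials $A$, $B$ and $G$:
$$F(z)=A(w)+zB(w)+(z^2-w)\,G(z,w).$$
From now on $G$ stands for $G(D,w)$. Setting $z=D$ we obtain
\begin{equation}\label{Hdec}
H=(1+|q|^2G)\rho+A(w)+DB(w).
\end{equation}

Fix $1\le k\le n-1$ and split $q=(q',q'')$, $p=(p',p'')$ into the first $k$ and the last $n-k$ components. Put
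$$\rho'=|p'|^2,\qquad D'=q'\cdot p',\qquad \ell'=|q'|^2\rho'-D'^2,$$
and define $\rho''$, $D''$, $\ell''$ in the same way. The integral we are interested in is
\begin{equation}\label{J}
J=(1+|q|^2G)\,\rho'+B(w)\,D'.
\end{equation}
It is a polynomial, of degree $N$ in the momenta when $N\ge2$. For $n=N=2$ it is the quadratic integral $(1+\gamma_2|q|^2)p_1^2+\gamma_1q_1p_1$ of the Zernike system, and for larger $N$ it is of the type found in \cite{BGH,GGK}. The identity $\{H,J\}=0$ will follow from Theorem \ref{thmall}.

We complete $H$ and $J$ with the $n-2$ functions
\begin{equation}\label{ang}
\ell'_m=\sum_{i<j\le m}L_{ij}^2\quad(2\le m\le k),\qquad
\ell''_m=\sum_{k<i<j\le k+m}L_{ij}^2\quad(2\le m\le n-k).
\end{equation}
Notice that $\ell'=\ell'_k$ and $\ell''=\ell''_{n-k}$, with the convention $\ell'_1=\ell''_1=0$.

To deal with these functions, write $p'=\sqrt{\rho'}\,u$ and $v=\sqrt{\rho'}\,q'-D'u$. Then $|u|^2=1$, $u\cdot v=0$ and
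\begin{equation}\label{polar}
q'\cdot dp'=\tfrac12D'\,d\log\rho'+v\cdot du,\qquad L_{ij}=v_iu_j-v_ju_i\quad(i,j\le k).
\end{equation}
Hence $(u,-v)$ is a point of $T^*S^{k-1}$, and $\ell'=|v|^2$ is the geodesic Hamiltonian of the sphere. Spherical angles $\vartheta_2,\dots,\vartheta_k$ and their conjugate momenta $\pi_2,\dots,\pi_k$ satisfy the classical separation relations
\begin{equation}\label{sph}
\ell'_2=\pi_2^2,\qquad \ell'_m=\pi_m^2+\f{\ell'_{m-1}}{\sin^2\vartheta_m}\quad(3\le m\le k).
\end{equation}
The same applies to the second block. We call the resulting $n-2$ pairs the \emph{angular pairs of $p$}. Exchanging the roles of $q$ and $p$ gives the \emph{angular pairs of $q$}, which also satisfy \eqref{sph}. In both cases the functions $\cos\vartheta_m$ are algebraic.

\section{Separation in any order and dimension}
Hamilton's equations give $\dot p=-F'(D)p$, so the direction of $p$ is constant along the motion (compare \cite{GGK}). This suggests using polar coordinates in momentum space.

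\begin{theorem}\label{thmall}
The functions
\begin{equation}\label{coord}
x_1=\rho,\qquad y_1=-\f{D}{2\rho},\qquad x_2=\f{\rho'}{\rho},\qquad y_2=\f{\rho}{2}\left(\f{D''}{\rho''}-\f{D'}{\rho'}\right),
\end{equation}
together with the angular pairs of $p$, give an algebraic separation of $H$, $J$ and the functions \eqref{ang}. The separation relations are \eqref{sph}, for both blocks, and
\begin{align}
H&=x_1+F(-2x_1y_1),\label{rel1}\\
J&=x_2\big(H-A(w)-2(1-x_2)y_2B(w)\big),\label{rel2}
\end{align}
where
\begin{equation}\label{wsep}
w=-4x_2(1-x_2)y_2^2-\f{\ell'}{x_2}-\f{\ell''}{1-x_2}.
\end{equation}
In particular these $n$ polynomials are independent and in involution, and \eqref{K} gives their Haantjes algebra.
\end{theorem}

\begin{proof}
We have $\rho'=x_1x_2$ and $\rho''=x_1(1-x_2)$, so that
$$-\tfrac12D'\,d\log\rho'-\tfrac12D''\,d\log\rho''=y_1dx_1+y_2dx_2 .$$
Since $\Omega=-d(q\cdot dp)$, formula \eqref{polar} shows that the coordinates are canonical. Relation \eqref{rel1} is the definition of $H$. From \eqref{coord} we get
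\begin{equation}\label{DD}
D'=x_2\big(D-2(1-x_2)y_2\big),\qquad D''=(1-x_2)(D+2x_2y_2).
\end{equation}
Therefore
\begin{align*}
|q|^2\rho&=\f{D'^2+\ell'}{x_2}+\f{D''^2+\ell''}{1-x_2}\\
&=D^2+4x_2(1-x_2)y_2^2+\f{\ell'}{x_2}+\f{\ell''}{1-x_2},
\end{align*}
which is \eqref{wsep}. Substituting \eqref{DD} in \eqref{J} gives
$$J=x_2\Big((1+|q|^2G)\rho+DB(w)-2(1-x_2)y_2B(w)\Big),$$
and by \eqref{Hdec} this is \eqref{rel2}.

If the relations are ordered as \eqref{sph}, \eqref{rel1}, \eqref{rel2}, each of them expresses a new integral through the previous ones. The matrix $(\p\Phi_i/\p H_j)$ is thus triangular and invertible. Finally, \eqref{rel1} and \eqref{rel2} have degree $N$ in $y_1$ and $y_2$ respectively, so $\p\Phi_i/\p y_i\ne0$ at a generic point.
\end{proof}

\begin{remark}\label{remall}
By \eqref{rel1}, $H$ depends on the first pair only. Hence for $n=2$ the integrals of $H$ are exactly the functions of $H,x_2,y_2$, and \eqref{coord} separates $H$ together with \emph{any} independent integral, up to exchanging $x_2$ and $y_2$. In this case $x_2,y_2$ are functions of the direction of $p$ and of the angular momentum $L_{12}$.
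\end{remark}

\section{Reduction to free motion}
Along a trajectory of energy $E$ we have $\dot D=2\rho=2(E-F(D))$. We can therefore use $D$ in place of the time, and recover the time as
\begin{equation}\label{T}
T(D,E)=\int^D\f{dz}{2(E-F(z))}=-\sum_{a=1}^N\f{\log(D-D_a)}{2F'(D_a)} ,
\end{equation}
where $D_1,\dots,D_N$ are the roots of $F(z)=E$, assumed to be distinct.

\begin{theorem}\label{thmfree}
The transformation
$$P=\sqrt{\f H\rho}\;p,\qquad Q=\sqrt{\f\rho H}\;q+\left(2T(D,H)-\f DH\right)P$$
is canonical, preserves the functions $L_{ij}$ and satisfies $H=|P|^2$. Consequently each orthogonal separable coordinate system of Euclidean $n$-space, applied to $Q$, gives a proper separation of \eqref{H} and a Haantjes algebra whose chain is generated by $H$.
\end{theorem}

\begin{proof}
Set $u=p/\sqrt\rho$ and $v=\sqrt\rho\,q-Du$. Then
$$P=\sqrt H\,u,\qquad Q=\f{v+2HTu}{\sqrt H}.$$
It follows that $|P|^2=H$ and $Q\wedge P=v\wedge u=q\wedge p$. Moreover
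$$q\cdot dp=\tfrac12D\,d\log\rho+v\cdot du,\qquad Q\cdot dP=T\,dH+v\cdot du .$$
These two forms have the same differential, because
$$dT\wedge dH=\f{dD\wedge dH}{2\rho}=\f{dD\wedge d\rho}{2\rho}.$$
In orthogonal coordinates $|P|^2=\sum g^{ii}y_i^2$ depends on every pair, and Lemma \ref{lemH} applies with $h=H$.
\end{proof}

The separable systems of Euclidean space are classified in \cite{K}. Their integrals are quadratic in the $P_i$ and the $L_{ij}$, hence algebraic in $(q,p)$. For example, Cartesian coordinates correspond to the rational integrals $Hp_i^2/|p|^2$.

\section{The cubic case}
In this section $N=3$, so that
$$A=\gamma_2w,\qquad B=\gamma_1+\gamma_3w,\qquad G=\gamma_2+\gamma_3D.$$
As in Sklyanin's treatment of the Gaudin model \cite{S1}, we introduce the rational functions
$$e(z)=\f{|q'|^2}{z}+\f{|q''|^2}{z-1},\qquad f(z)=\f{\rho'}{z}+\f{\rho''}{z-1},\qquad g(z)=\f{D'}{z}+\f{D''}{z-1}.$$
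The coordinates will be the zeros of
\begin{equation}\label{b}
b(z)=1+\f{b'}{z}-\f{b''}{z-1},\qquad b'=\gamma_3|q'|^2D',\quad b''=|q''|^2(\gamma_2+\gamma_3D'').
\end{equation}

\begin{theorem}\label{thmcubic}
Let $x_1,x_2$ be the zeros of $b(z)$ and let $y_i=\f12g(x_i)$. Together with the angular pairs of $q$, these functions give a proper algebraic separation of $H$, $J$ and the functions \eqref{ang}. The separation relations are \eqref{sph}, for both blocks, and
\begin{equation}\label{relcubic}
x_iH-J=R(x_i,y_i),\qquad i=1,2,
\end{equation}
where
\begin{multline*}
R(x,y)=2\gamma_1x(x-1)y\\
+x\big(\gamma_2+2\gamma_3(x-1)y\big)\left(4x(x-1)y^2-\f{\ell'}{x}+\f{\ell''}{x-1}\right).
\end{multline*}
\end{theorem}

\begin{proof}
The $x_i$ are the roots of $(z+b')(z-1)-b''z$, and they are distinct at a generic point. Evaluating at $z=0$ and $z=1$ gives
$$x_1x_2=-b',\qquad (x_1-1)(x_2-1)=-b''.$$
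Hence
\begin{align*}
y_1dx_1+y_2dx_2&=\tfrac12D'\,d\log b'+\tfrac12D''\,d\log b''\\
&=\tfrac12D'\,d\log|q'|^2+\tfrac12D''\,d\log|q''|^2+\tfrac12dD'+\f{\gamma_3D''\,dD''}{2(\gamma_2+\gamma_3D'')} .
\end{align*}
The last two terms are closed. By \eqref{polar}, with $q$ and $p$ exchanged, the first two terms and the Liouville forms of the angular pairs add up to $p\cdot dq$. The coordinates are therefore canonical.

Now set
$$m(z)=Gz-\gamma_3D'=\gamma_2z+\gamma_3z(z-1)g(z).$$
Comparing the coefficients of $z^1$ and $z^0$ with \eqref{H} and \eqref{J}, we find
\begin{equation}\label{id1}
zH-J=\gamma_1z(z-1)g+(1+|q|^2G)\,z(z-1)f+w\,m .
\end{equation}
The definitions of $\ell'$, $\ell''$ and $w$ give
\begin{equation}\label{id2}
w=z(z-1)(g^2-ef)-\f{\ell'}{z}+\f{\ell''}{z-1}.
\end{equation}
Since $m$ is linear in $z$, with $m(0)=-\gamma_3D'$ and $m(1)=\gamma_2+\gamma_3D''$, partial fractions give
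\begin{equation}\label{id3}
1+|q|^2G-m\,e=b .
\end{equation}
Combining \eqref{id1}, \eqref{id2} and \eqref{id3}, we obtain
$$zH-J=\gamma_1z(z-1)g+m\left(z(z-1)g^2-\f{\ell'}{z}+\f{\ell''}{z-1}\right)+z(z-1)f\,b .$$
At $z=x_i$ the last term vanishes, and what remains is \eqref{relcubic}.

The conditions of Definition \ref{defsep} hold because $x_1\ne x_2$ and $R$ is cubic in $y$. Finally
$$H=\f{R(x_1,y_1)-R(x_2,y_2)}{x_1-x_2}$$
depends on $y_1$ and $y_2$. The coefficients of $\ell'$ and $\ell''$ in this expression are divided differences of $-m(z)/z$ and $m(z)/(z-1)$. They do not vanish, since $m(0)m(1)\ne0$ at a generic point. Hence $H$ depends on all the angular pairs as well, and the separation is proper.
\end{proof}

\section{The obstruction for $N\ge4$}
In this section $n=2$ and $k=1$. We denote by $(\xi,y)$ the second pair in \eqref{coord}, and we keep the letters $(x_i,y_i)$ for an unknown separation. By Remark \ref{remall}, any integral of $H$ has the form $I=\I(H,\xi,y)$.

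We shall use three classical results. Recall that an \emph{abelian relation} of a planar web is a vanishing sum of closed $1$-forms, one for each foliation, each of which is zero on the leaves of its foliation. The \emph{rank} of the web is the dimension of the space of its abelian relations.
\begin{itemize}
\item[(i)] \emph{Bol's bound} \cite{BB,PP}. A $3$-web has rank at most $1$, and a $4$-web has rank at most $3$.
\item[(ii)] \emph{Lie's theorem} \cite{BB,PP}. A $4$-web of rank $3$ is locally equivalent to the web dual to a reduced plane quartic $\phi(\zeta,\nu)=0$. The leaves of its four foliations are parametrized by four germs of the quartic. Its abelian relations are the restrictions to these germs of the differentials $\lambda\,d\zeta/\p_\nu\phi$, where $\lambda$ is a polynomial of degree at most $1$.
\item[(iii)] \emph{Deligne's theorem} \cite[2.3.5, 3.2.5, 3.2.13, 3.2.14]{D}. On a smooth complex algebraic variety $U$, the regular $1$-forms with logarithmic poles at infinity are closed, and they map isomorphically onto $F^1H^1(U,\C)$. Pull-backs by regular maps, and sums of them, are morphisms of mixed Hodge structures, hence strictly compatible with the filtration $F$.
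\end{itemize}

The central object is the differential of the time \eqref{T} on an energy level:
\begin{equation}\label{eta}
\eta=\f{dD}{2(E-F(D))}=\sum_{a=1}^Nr_a\f{dD}{D-D_a},\qquad r_a=-\f1{2F'(D_a)} .
\end{equation}
Call $E$ \emph{admissible} if the $D_a$ are distinct and no ratio $r_a/r_b$ with $a\ne b$ is a positive rational number.

\begin{lemma}\label{lemadm}
All but countably many values of $E$ are admissible. If $E$ is admissible and $N\ge3$, the $\Q$-span of $r_1,\dots,r_N$ has dimension $d\ge2$.
\end{lemma}

\begin{proof}
The roots are distinct outside a finite set. For a fixed rational $c>0$, the values of $E$ such that $r_a=c\,r_b$ for some $a\ne b$ form a constructible subset of $\C$, which is finite or cofinite. As $E\to\infty$, the ratios $r_a/r_b$ approach the $N$-th roots of unity different from $1$. The subset is therefore finite. If $d=1$, the $r_a$ are nonzero rational multiples of one number, and among three of them two have a positive ratio.
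\end{proof}

The next lemma splits one abelian relation into $d$ of them.

\begin{lemma}\label{lemsplit}
Let $U$ be a smooth algebraic surface with regular maps
$$D:U\to\C\setminus\{D_1,\dots,D_N\},\qquad \pi_i:U\to\Gamma_i\quad(i=0,1,2),$$
where the $\Gamma_i$ are smooth affine curves. Suppose that $D^*\eta=\sum_i\pi_i^*\theta_i$ for regular $1$-forms $\theta_i$ on $\Gamma_i$. Then there is a $d$-dimensional space $W$ of rational $1$-forms in the variable $D$, containing $\eta$, such that the pull-back of every element of $W$ is a sum of this type.
\end{lemma}

\begin{proof}
Choose a basis $\varrho_1,\dots,\varrho_d$ of the $\Q$-span of the $r_a$, and write $r_a=\sum_sn_{as}\varrho_s$ with $n_{as}\in\Q$. The matrix $(n_{as})$ has rank $d$. Hence the forms
$$\eta_s=\sum_an_{as}\f{dD}{D-D_a}$$
span a space $W$ of dimension $d$, and $\eta=\sum_s\varrho_s\eta_s$.

Let $\Lambda=\sum_i\pi_i^*H^1(\Gamma_i,\Q)\subset H^1(U,\Q)$. The classes $[D^*\eta_s]/2\pi\sqrt{-1}$ are rational, and by hypothesis their combination with coefficients $\varrho_s$ lies in $\Lambda\otimes\C$. Since the $\varrho_s$ are independent over $\Q$, each of these classes lies in $\Lambda$. The forms $D^*\eta_s$ are logarithmic. By strictness in (iii), $[D^*\eta_s]$ is the class of a sum of pull-backs of logarithmic forms on the $\Gamma_i$. By injectivity in (iii), the equality holds between the forms themselves.
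\end{proof}

\begin{theorem}\label{thmnogo}
Let $N\ge4$ and let $I$ be an algebraic integral of $H$, independent of $H$. If $(H,I)$ admits a proper algebraic separation, then $I$ is locally a function of $H$ and of a single function of $(\xi,y)$. In particular $(H,J)$ admits no proper algebraic separation.
\end{theorem}

\begin{proof}
If $\p_y\I\equiv0$ there is nothing to prove. Otherwise we solve $c=\I(E,\xi,y)$ in the form $y=Y(\xi;E,c)$. The functions $H,I,D,\xi$ are then local coordinates, and $(D,\xi)$ are coordinates on the level surface $S=\{H=E,\ I=c\}$.

\emph{Step 1: two abelian relations.} Let $\tau_H,\tau_I$ be the coframe on $S$ dual to the Hamiltonian vector fields of $H$ and $I$. It can be read from any expression $\Omega=dH\wedge\tau_H+dI\wedge\tau_I$. The coordinates \eqref{coord} give
$$\tau_H=\eta+\omega',\qquad \tau_I=\omega,\qquad\text{where}\quad \omega'=\p_EY\,d\xi,\quad \omega=\p_cY\,d\xi .$$
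Note that $\omega\ne0$ and $\omega'=-\p_E\I\;\omega$.

Now solve the relations of the given separation as $y_i=Y_i(x_i;E,c)$, and put $\alpha_i=\p_cY_i\,dx_i$ and $\beta_i=\p_EY_i\,dx_i$. Computing the same coframe in these coordinates, we get on $S$
\begin{equation}\label{AR}
\omega=\alpha_1+\alpha_2,\qquad \eta+\omega'=\beta_1+\beta_2 .
\end{equation}
If $\alpha_i$ vanished for all $(E,c)$, we would have $y_i=Y_i(x_i;H)$ with $\p_EY_i\neq0$, and $H$ would be a function of one pair. Since the separation is proper, $\alpha_1,\alpha_2\ne0$ for generic $(E,c)$. By the first relation in \eqref{AR}, the level curves of $\xi$, $x_1$ and $x_2$ form a $3$-web.

From now on $(E,c)$ is generic and $E$ is admissible. Such pairs are dense, by Lemma \ref{lemadm}.

\emph{Step 2: the foliation $D=\mathrm{const}$ belongs to this $3$-web.} Suppose that it does not, so that $D,\xi,x_1,x_2$ define a $4$-web.

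By Definition \ref{defalg}, there are nonconstant functions $u_i(x_i)$ on $S$ which are algebraic in $(D,\xi)$. Write $\beta_i=b_i(u_i)\,du_i$. The $b_i$ are the components of the algebraic form $\tau_H$ in the coframe $du_1,du_2$, so they are algebraic in $(D,\xi)$. As $db_i\wedge du_i=0$, each $b_i$ is an algebraic function of $u_i$. The function $\p_EY$ is algebraic in $\xi$.

Choose smooth affine curves $\Gamma_0,\Gamma_1,\Gamma_2$ with function fields
$$\C(\xi,\p_EY),\qquad \C(u_1,b_1),\qquad \C(u_2,b_2),$$
on which $\omega',\beta_1,\beta_2$ are regular. Choose a smooth surface $U$ whose function field is generated by these three fields and by $D$. After shrinking $U$, Lemma \ref{lemsplit} applies to the second relation in \eqref{AR}.

We obtain $d$ abelian relations of the $4$-web whose $D$-components span $W$. The first relation in \eqref{AR} is independent of them, because it is nonzero and its $D$-component vanishes. By (i) and Lemma \ref{lemadm}, $d=2$ and the rank is $3$. In particular $W$ consists of the $D$-components of all the abelian relations.

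We now apply (ii). The polynomial $\lambda$ attached to the first relation in \eqref{AR} vanishes on the germ of the quartic which corresponds to $D$. This germ therefore lies on a line. Choose affine coordinates in which the line is $\nu=0$ and $\phi=\nu\psi(\zeta,\nu)$, with $\psi(\zeta,0)$ of degree $3$. Then
\begin{equation}\label{W}
W=\left\{\f{(c_0+c_1\zeta)\,d\zeta}{\psi(\zeta,0)}\ :\ c_0,c_1\in\C\right\}
\end{equation}
for a nonconstant local function $\zeta=\zeta(D)$. This function is a ratio of two elements of $W$, hence it is rational.

Thus $\eta$ is the pull-back, by a rational map, of a form on $\mathbb P^1$ with at most three poles. Since $\eta$ has $N\ge4$ simple poles, two of them, say $D_a$ and $D_b$, lie over the same pole. That pole is simple, and $r_a,r_b$ are equal to its residue multiplied by the ramification indices of $\zeta$ at $D_a,D_b$. Hence $r_a/r_b$ is a positive rational number, which contradicts the admissibility of $E$.

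\emph{Step 3: conclusion.} The foliations defined by $D$ and $\xi$ are distinct. By Step 2 we may then assume that $D$ and $x_2$ define the same foliation. The second relation in \eqref{AR}, written as
$$\omega'-\beta_1+(\eta-\beta_2)=0,$$
is now an abelian relation of the $3$-web. By (i) it is a constant multiple of the first relation. Therefore $\p_E\I$ is constant on $S$.

This holds for a dense set of levels, so $\p_E\I=\chi(E,\I)$ for some function $\chi$. Let $\Psi(E,c)$ be a first integral of the equation $dc/dE=\chi(E,c)$, with $\p_c\Psi\ne0$. Then $\Psi(E,\I(E,\xi,y))$ does not depend on $E$, which proves the first claim.

For $I=J$, relation \eqref{rel2} gives $\p_y\I\not\equiv0$ and $\p_E\I=\xi$. The function $\xi$ is not constant on $S$, and the second claim follows.
\end{proof}

In terms of operators the result reads as follows.

\begin{corollary}\label{corK}
Let $n=2$ and $N\ge4$. There is no $\Omega$-symmetric operator $K$, with algebraic entries and vanishing Haantjes torsion, such that $K^TdH=dJ$ and $K$ has two distinct eigenvalues, neither of which is constant on the generic level surface of $(H,J)$.
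\end{corollary}

\begin{proof}
The eigenspaces of such a $K$ are two $\Omega$-orthogonal symplectic planes. They are integrable because the Haantjes torsion vanishes. Hence there are Darboux coordinates in which $K=\mu_1\Pi_1+\mu_2\Pi_2$ \cite{TT}. Since $H$ and $J$ are independent, $H$ depends on both pairs.

The form $dJ-\mu_2dH$ is a nonzero combination of $dx_1$ and $dy_1$. Thus $J$ is a function of $x_1,y_1,H$, and its derivative with respect to $H$ is $\mu_2$. The same holds with the indices exchanged. After replacing $(x_i,y_i)$ by $(y_i,-x_i)$ if necessary, this is a proper separation. It is algebraic, because $\mu_2$ and $\mu_1$ are the functions required in Definition \ref{defalg}. This contradicts Theorem \ref{thmnogo}.
\end{proof}

\begin{remark}
The exceptions are needed. Polar coordinates in the $q$-plane give a proper algebraic separation of $(H,L_{12})$ for every $N$, and $L_{12}$ is a function of $(\xi,y)$. Moreover, Darboux coordinates with $y_1=J$ and $y_2=H-J$ always exist locally, so $(H,J)$ has proper separations which are not algebraic.
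\end{remark}

\section{Examples in the plane}

\subsection{Case $N\le2$}
This case is classical (see \cite{PWY,KL}). Put $\sigma=1+\gamma_2q_2^2$ and consider the extended point transformation
$$x_1=\f{q_1}{\sqrt\sigma},\qquad y_1=\sqrt\sigma\,p_1,\qquad x_2=q_2,\qquad y_2=p_2+\f{\gamma_2q_1q_2p_1}{\sigma}.$$
Substitution gives
$$J=(1+\gamma_2x_1^2)y_1^2+\gamma_1x_1y_1,\qquad H=(1+\gamma_2x_2^2)y_2^2+\gamma_1x_2y_2+\f{J}{1+\gamma_2x_2^2}.$$
This separation is proper and algebraic. Together with Theorems \ref{thmcubic} and \ref{thmnogo}, it proves Theorem \ref{thmmain}.

\subsection{Case $N=3$}
Here $\ell'=\ell''=0$ and
$$J=\big(1+|q|^2(\gamma_2+\gamma_3\,q\cdot p)\big)p_1^2+\big(\gamma_1-\gamma_3L_{12}^2\big)q_1p_1 .$$
The coordinates $x_1,x_2$ are the roots of \eqref{ellintro}, and their momenta are
$$y_i=\f12\left(\f{q_1p_1}{x_i}+\f{q_2p_2}{x_i-1}\right).$$
Both pairs lie on the curve
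$$xH-J=2\gamma_1x(x-1)y+4\gamma_2x^2(x-1)y^2+8\gamma_3x^2(x-1)^2y^3 .$$
The Haantjes operator with $K^TdH=dJ$ is $K=x_2\Pi_1+x_1\Pi_2$. It is symmetric under the exchange of the two roots, so its entries are rational in $(q,p)$. Its minimal polynomial is
$$z^2-\big(1+\gamma_2q_2^2+\gamma_3q_2^3p_2-\gamma_3q_1^3p_1\big)z-\gamma_3q_1^3p_1 .$$
At $\gamma_3=0$ the roots become $0$ and $\sigma$, which are the eigenvalues in the previous case.

The quartic in the proof of Theorem \ref{thmnogo} can be seen explicitly here. In the variables $s=1/x$ and $t=2(1-x)y$, relation \eqref{rel2} at the level $H=E$, $J=c$ is the plane cubic
$$(1-s)(E-\gamma_1t-cs)=\gamma_2t^2+\gamma_3t^3 .$$
The line $t=D-q_1p_1s$ meets this cubic at $s=1/\xi$, $1/x_1$, $1/x_2$, and it meets the line $s=0$ at $t=D$. The quartic is the union of the cubic and the line $s=0$. These two components meet at the three roots of $F(t)=E$, which are the poles of $\eta$. A cubic meets a line in only three points, and this is why the construction stops at $N=3$.

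\end{document}
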